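\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,cite}
\allowdisplaybreaks
\newcommand{\Nsf}{\mathsf N}
\newcommand{\Ksf}{\mathsf K}
\newcommand{\Msf}{\mathsf M}
\newcommand{\Rsf}{\mathsf R}
\newcommand{\Bsf}{\mathsf B}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Xc}{\mathcal X}
\newcommand{\Uc}{\mathcal U}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Vc}{\mathcal V}
\newcommand{\Ic}{\mathcal I}
\newcommand{\Jc}{\mathcal J}
\newcommand{\dv}{\mathbf d}
\newcommand{\vv}{\mathbf v}
\newcommand{\eps}{\epsilon_{\Nsf}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}

\begin{document}

\title{On the Fundamental Limits of Coded Caching with Six Users and a Large Library}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In shared-link coded caching, the scheme of Maddah-Ali and Niesen (MAN) is optimal if the caches hold uncoded bits. When the caches may hold arbitrary functions of the library, a central question is whether coding them still helps as the number of files grows. Yu, Maddah-Ali, and Avestimehr showed that it does not for up to five users. For six users their bounds leave a gap when each cache holds between one sixth and one third of the library. This paper closes that gap. We prove that every six-user scheme with $\Nsf$ files and cache size $\Msf$, linear or not, has load at least $11/3-7\Msf/\Nsf-O(\Nsf^{-1/10})$. Consequently, as $\Nsf\to\infty$, the optimal worst-case and average loads both converge to the MAN load, uniformly in the cache size. The proof has two ingredients. First, a replacement lemma shows that giving a user a different known file in every transmission, instead of files from a small pool, cannot substantially reduce the joint entropy of the transmissions. Second, we tile the library with demand vectors in four different ways and combine the resulting bounds so that all terms involving several caches can be discarded.
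\end{abstract}

\section{Introduction}
\label{sec:intro}

A large share of network traffic is stored video, which can be placed near the users before it is requested. Maddah-Ali and Niesen (MAN) showed that such local copies also create multicasting opportunities among users who want different files~\cite{MAN}. In their model, a server with $\Nsf$ files broadcasts to $\Ksf$ users, each with a cache of $\Msf$ files. The caches are filled in a \emph{placement} phase, before the demands are known. The \emph{load} is the number of files broadcast in the subsequent \emph{delivery} phase. The MAN scheme achieves the lower convex envelope of the points
\begin{align}
\Big(\frac{\Msf}{\Nsf},\Rsf\Big)=\Big(\frac{t}{\Ksf},\frac{\Ksf-t}{t+1}\Big),\quad t\in[0:\Ksf].
\label{eq:MAN}
\end{align}

This paper concerns the regime where $\Ksf$ and $\Msf/\Nsf$ are fixed and $\Nsf$ is large. It arises for large catalogs, and also when files are cut into segments to serve asynchronous requests~\cite{MANdec}. We first summarize what is known about the optimality of~\eqref{eq:MAN}.

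\subsection{Brief review of optimality results}
Table~\ref{tab:review} lists the results for large libraries.

\begin{table}[t]
\caption{Optimality of the MAN scheme as $\Nsf\to\infty$, with $t=\Ksf\Msf/\Nsf$.}
\label{tab:review}
\centering
\begin{tabular}{llll}
\toprule
Users & Placement & Result & Source\\
\midrule
any $\Ksf$ & uncoded & optimal & \cite{WTP,YMAuncoded}\\
any $\Ksf$ & arbitrary & within a factor of $2$ & \cite{YMA}\\
$\Ksf=2$ & arbitrary & optimal & \cite{Tian}\\
$\Ksf\le5$ & arbitrary & optimal & \cite{YMA}\\
$\Ksf=6$ & arbitrary & optimal for $t\notin(1,2)$ & \cite{YMA}\\
$\Ksf=6$ & arbitrary & optimal for all $t$ & this paper\\
\bottomrule
\end{tabular}
\end{table}

\subsubsection{Uncoded cache placement}
Suppose that each user stores a subset of the bits of the library. Wan, Tuninetti, and Piantanida proved that~\eqref{eq:MAN} is then optimal for $\Nsf\ge\Ksf$, using the acyclic index coding bound~\cite{WTP}. Yu, Maddah-Ali, and Avestimehr (YMA) determined the tradeoff under this constraint for all $\Nsf$ and $\Ksf$~\cite{YMAuncoded}.

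\subsubsection{Arbitrary cache placement}
For small libraries, caching combinations of different files strictly improves on uncoded placement~\cite{CFL,TianChen,GV}; see~\cite{Tuninetti} for a recent account. General converse bounds were given in~\cite{Ghasemi,WBW,YMA}, and Tian solved the two-user case~\cite{Tian}.

The work closest to ours is~\cite{YMA}. Its Theorem~3 states that the optimal worst-case and average loads converge to the MAN load as $\Nsf\to\infty$ when $\Ksf\le5$. For general $\Ksf$, the bounds of~\cite{YMA} match the segment of~\eqref{eq:MAN} between $t=r-1$ and $t=r$ when $r=1$ or $r\ge(\Ksf-1)/2$.

\subsection{The six-user problem}
The smallest case not covered is $\Ksf=6$ and $r=2$. There the MAN load is $11/3-7\Msf/\Nsf$, whereas~\cite[Theorem~4]{YMA} gives only $11/3-8\Msf/\Nsf$ in the limit. To our knowledge, this case has remained open.

The obstacle is coding across files. A cache may say little about a file on its own, yet reveal much more about it once most other files are known. Converse proofs condition on files, so they charge such hidden content more heavily than uncoded content. Up to five users there is enough slack to absorb the excess. With six users there is not.

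\subsection{Contributions}
\begin{enumerate}[label=\alph*)]
\item \textbf{Results for six users under arbitrary placement and delivery}:
\begin{enumerate}[label=(a.\arabic*)]
\item New Converse (Theorem~\ref{thm:converse}): we prove the missing bound, with slope $7$, up to a term that vanishes as $\Nsf\to\infty$.
\item Optimality (Theorem~\ref{thm:opt}): we obtain the entire large-library tradeoff, for both the worst-case and the average load.
\end{enumerate}
\item \textbf{Converse technique}:
\begin{enumerate}[label=(b.\arabic*)]
\item Replacement (Lemma~\ref{lem:replace}): we compare two large families of transmissions that differ only in which known files one user requests.
\item Recursion (Lemma~\ref{lem:rules}): we derive rules that bound the uncertainty left by many transmissions and several caches. The final combination of these rules has small integer weights and can be checked by hand.
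\end{enumerate}
\end{enumerate}

\subsection{Paper organization}
Section~\ref{sec:model} describes the model and Section~\ref{sec:main} states the results. Section~\ref{sec:converse} proves the new converse, with an example before the general argument. Section~\ref{sec:conclusion} concludes. The Appendices prove the replacement lemma and treat the other five segments.

\subsection{Notation convention}
Sans-serif letters are system parameters, bold letters are vectors, and calligraphic letters are sets or collections of random variables. We write $[a:b]=\{a,\dots,b\}$, $[b]=[1:b]$, and $Z_{\Sc}=(Z_k:k\in\Sc)$, with the same convention for other variables. The symbol $\eps$ stands for a quantity of absolute value at most $c\,\Nsf^{-1/10}$, where $c$ is an absolute constant. It may change from line to line.

\section{System Model}
\label{sec:model}

The server holds $\Nsf\ge6$ independent files $W_1,\dots,W_{\Nsf}$, each uniform on $\Bsf$ bits. It is connected to $\Ksf=6$ users by an error-free broadcast link. A scheme has two phases.
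\begin{itemize}
\item \emph{Placement Phase.} User $k$ stores an arbitrary function $Z_k$ of the library, of at most $\Msf\Bsf$ bits, where $\Msf\in[0,\Nsf]$.
\item \emph{Delivery Phase.} User $k$ requests file $d_k$. Given $\dv=(d_1,\dots,d_6)$, the server broadcasts an arbitrary function $X_{\dv}$ of the library, of $\Rsf_{\dv}\Bsf$ bits. User $k$ must recover $W_{d_k}$ from $(\dv,X_{\dv},Z_k)$, with error probability tending to zero as $\Bsf\to\infty$.
\end{itemize}

Let $\Rsf^\star(\Msf)$ be the infimum of the achievable values of $\max_{\dv}\Rsf_{\dv}$. Let $\Rsf^\star_{\rm ave}(\Msf)$ be the corresponding infimum for the average of $\Rsf_{\dv}$ over $[\Nsf]^6$. Finally, let $\Rsf^\star_{\rm dist}(\Msf)$ be the infimum for the average over vectors with six distinct entries.

A uniform demand vector has distinct entries with probability at least $1-15/\Nsf$, and $\Rsf^\star_{\rm dist}\le6$. Hence
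\begin{align}
\Rsf^\star_{\rm dist}(\Msf)-\frac{90}{\Nsf}\le\Rsf^\star_{\rm ave}(\Msf)\le\Rsf^\star(\Msf).
\label{eq:compare}
\end{align}

Put $\mu=\Msf/\Nsf$. For six users, the envelope of~\eqref{eq:MAN} is $\Rsf_{\rm MAN}(\mu)=\max_{r\in[6]}\ell_r(\mu)$, where
\begin{align}
\ell_r(\mu)=\frac{13-r}{r+1}-\frac{42}{r(r+1)}\,\mu
\label{eq:lines}
\end{align}
is the line through the points $t=r-1$ and $t=r$. By~\cite{MAN}, $\Rsf^\star(\Msf)\le\Rsf_{\rm MAN}(\mu)$.

\section{Main Results}
\label{sec:main}

\subsection{New converse bound}
Our main result is the bound for the line $\ell_2$. It is proved in Section~\ref{sec:converse}.

\begin{thm}[New converse bound for the six-user system]
\label{thm:converse}
There is an absolute constant $c$ such that, for all $\Nsf\ge6$ and $\Msf\in[0,\Nsf]$,
\begin{align}
\Rsf^\star_{\rm dist}(\Msf)\ge\frac{11}{3}-\frac{7\Msf}{\Nsf}-c\,\Nsf^{-1/10}.
\end{align}
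\end{thm}

\subsection{Optimality for large libraries}
Together with the argument of~\cite{YMA} for the other five lines, Theorem~\ref{thm:converse} gives the whole tradeoff. The proof is in Appendix~\ref{app:opt}.

\begin{thm}[Optimality for the six-user system]
\label{thm:opt}
There is an absolute constant $c$ such that, for all $\Nsf\ge6$ and $\Msf\in[0,\Nsf]$,
\begin{align*}
\Rsf_{\rm MAN}(\mu)-c\,\Nsf^{-1/10}\le\Rsf^\star_{\rm ave}(\Msf)\le\Rsf^\star(\Msf)\le\Rsf_{\rm MAN}(\mu).
\end{align*}
In particular, both optimal loads converge to the MAN load as $\Nsf\to\infty$, uniformly in $\mu\in[0,1]$.
\end{thm}

\begin{rem}[Scope]
Like~\cite[Theorem~3]{YMA}, Theorem~\ref{thm:opt} is asymptotic in $\Nsf$. We do not claim equality at finite $\Nsf$ for $1/6<\mu<1/3$, and we have not optimized the error term. The full tradeoff for $\Ksf\ge7$ is not settled here.
\end{rem}

\subsection{Numerical evaluations}
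Table~\ref{tab:num} compares the optimal load with the best of the bounds in~\cite[Theorems~2 and~4]{YMA}. At $\mu=1/4$, for instance, the MAN load exceeded those bounds by $15\%$.

\begin{table}[t]
\caption{Six users, $\Nsf\to\infty$.}
\label{tab:num}
\centering
\begin{tabular}{lccccc}
\toprule
$\mu$ & $1/6$ & $1/5$ & $1/4$ & $3/10$ & $1/3$\\
\midrule
Converse in \cite{YMA} & $5/2$ & $31/15$ & $5/3$ & $29/20$ & $4/3$\\
Optimal load & $5/2$ & $34/15$ & $23/12$ & $47/30$ & $4/3$\\
\bottomrule
\end{tabular}
\end{table}

\section{New Converse Bound under Arbitrary Cache Placement}
\label{sec:converse}

We may assume $\Nsf\ge1000$, since smaller values are covered by enlarging $c$. Fix a sequence of schemes with $\Bsf\to\infty$ whose average load over distinct demands tends to $\Rsf$. We may also assume $\Rsf\le6$. From now on, all demand vectors have distinct entries.

\subsection{Preliminaries}

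\emph{Symmetry.}
We symmetrize as in~\cite{Tian,YMA}. A permutation $\pi$ of the files and a permutation $\sigma$ of the users act on the variables by
\begin{align*}
W_n\mapsto W_{\pi(n)},\quad Z_k\mapsto Z_{\sigma(k)},\quad X_{\dv}\mapsto X_{\dv'},
\end{align*}
where $d'_{\sigma(k)}=\pi(d_k)$. Divide all joint entropies by $\Bsf$, average them over $(\pi,\sigma)$, and pass to a convergent subsequence. We write $H$ for the limit and define conditional entropy and mutual information from it as usual.

The function $H$ satisfies all Shannon inequalities and is invariant under the above action. The files are independent with entropy $1$ and determine all other variables. Moreover, by Fano's inequality for the last relation,
\begin{align}
H(Z_k)\le\Msf,\quad H(X_{\dv})\le\Rsf,\quad H(W_{d_k}|X_{\dv},Z_k)=0.
\label{eq:constraints}
\end{align}

\emph{Cache profiles.}
For $s\in[0:6]$, define $\phi_s:[0,1]\to[0,1]$ by
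\begin{align}
\phi_s(n/\Nsf)=\frac1{\Nsf}H\big(Z_{[s]}\,\big|\,W_{[n+1:\Nsf]}\big),\quad n\in[0:\Nsf],
\end{align}
and by linear interpolation in between. Thus $\Nsf\phi_s(x)$ is the entropy of $s$ caches when a fraction $x$ of the files is unknown. We have $\phi_0=0$, $\phi_s(0)=0$, and $\phi_s(1)\le s\mu$.

The $n$-th slope of $\phi_s$ is $I(Z_{[s]};W_n|W_{[n+1:\Nsf]})\in[0,1]$. The files are independent, so conditioning on more of them can only increase this information. By symmetry, $\phi_s$ is therefore concave. It is also nondecreasing and $1$-Lipschitz. Its average slope on the last quarter is
\begin{align}
h_s=4\big(\phi_s(1)-\phi_s(3/4)\big)\le\phi_s(1).
\label{eq:h}
\end{align}

\emph{Successive decoding.}
For a set $\Sc$ of $s$ users, let
\begin{align}
u_s=H\big(X_{\dv}\,\big|\,Z_{\Sc},(W_{d_k}:k\in\Sc)\big).
\end{align}
By symmetry, this depends only on $s$. The next lemma is the standard entropic form of the acyclic bound~\cite{WTP,WBW,YMA}.

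\begin{lem}
\label{lem:acyclic}
For $s\in[6]$, we have $\Rsf\ge\sum_{j=1}^s(1-h_j)+u_s-\eps$.
\end{lem}
\begin{IEEEproof}
Take $\dv=(1,\dots,6)$. Since user $j$ decodes $W_j$,
\begin{align*}
u_{j-1}&\ge H(X_{\dv}|Z_{[j]},W_{[j-1]})\\
&=H(W_j|Z_{[j]},W_{[j-1]})+u_j=1-\lambda_j+u_j,
\end{align*}
where $\lambda_j=I(Z_{[j]};W_j|W_{[j-1]})$. By concavity, $\phi_j$ has slope at least $\lambda_j$ on $[3/4,1-(j-1)/\Nsf]$. Hence $\lambda_j\le h_j+20/\Nsf$. Summing over $j$ and using $\Rsf\ge u_0$ proves the claim.
\end{IEEEproof}

\subsection{Example of converse}
\label{sub:example}

We illustrate the method by bounding $u_4$. Let users $2,\dots,6$ request five fixed files, whose contents we call $\Cc$. Let user $1$ request, in turn, each of the other $T=\Nsf-5$ files, whose contents we call $\Uc$. Denote the $T$ transmissions by $\Xc$. For $\Sc\subseteq[2:6]$ with $|\Sc|=s$, put
\begin{align*}
P(s)=\frac1TH(\Uc|\Xc,Z_{\Sc},\Cc).
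\end{align*}

Submodularity makes $P$ convex on $[0:5]$. User $1$ decodes $\Uc$ from $\Xc$, so $P(0)\le\phi_1(1)+\eps$. Dropping $\Xc$ from the conditioning gives $P(5)\le1-\phi_5(1)+\eps$. Therefore
\begin{align*}
u_4&\ge\frac1TH(\Xc|Z_{[2:5]},\Cc)=1-\phi_4(1)-P(4)-\eps\\
&\ge1-\phi_4(1)-\tfrac15P(0)-\tfrac45P(5)-\eps\\
&\ge\tfrac15-\tfrac15\phi_1(1)-\phi_4(1)+\tfrac45\phi_5(1)-\eps.
\end{align*}
Combined with Lemma~\ref{lem:acyclic}, this gives a bound on $\Rsf$ that the MAN scheme meets asymptotically at both $t=1$ and $t=2$. However, it involves the profiles of several caches, and these must be eliminated.

\begin{rem}[A high-level explanation of the converse technique]
In the example, each transmission has one unknown requested file. In general we tile the library with transmissions that have $\tau\in[4]$ unknown requested files each. The resulting bound samples the profiles at the multiples of $1/\tau$.

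If the profiles are linear, as under uncoded placement, the sampling points do not matter. Coding across files makes the profiles strictly concave, and this affects the four bounds differently. We choose a combination in which the gains outweigh the losses for every concave profile.
\end{rem}

\subsection{Families of transmissions}
\label{sub:families}

Fix $\tau\in[4]$. Let $q$ be the largest integer with $\tau q^5+5q\le\Nsf$, and put $T=q^5$. Then $q\ge3$, $\Nsf/T=\tau+O(1/q)$, and $q^{-1/2}=O(\Nsf^{-1/10})$.

A \emph{block} is a vector $\vv=(v_2,\dots,v_6)\in[q]^5$. Choose pairwise distinct file indices
\begin{align*}
&a_{k,\vv},\quad k\in[\tau],\ \vv\in[q]^5,\\
&b_{k,j},\quad k\in[2:6],\ j\in[q].
\end{align*}
For $m\in[\tau]$, define the demand vector $\dv^m(\vv)$ by
\begin{align}
d^m_k(\vv)=\begin{cases}a_{k,\vv},&k\le m,\\ b_{k,v_k},&k>m.\end{cases}
\end{align}
So the first $m$ users request a new file in every block. Each of the other users draws its requests from its own pool of $q$ files.

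For $m\in[\tau]$, let $\Xc_m=(X_{\dv^m(\vv)}:\vv\in[q]^5)$. For $m\in[0:\tau]$, let $\Uc_m$ consist of the $mT$ files with indices $a_{k,\vv}$, $k\le m$, and let $\Cc_m$ consist of all the other files. For $m\ge1$ and $\Sc\subseteq[m+1:6]$ with $|\Sc|=s$, define
\begin{align}
P_m(s)=\frac1TH(\Uc_m|\Xc_m,Z_{\Sc},\Cc_m).
\end{align}
We also set $P_0(s)=0$.

The value $P_m(s)$ depends on $\Sc$ only through $s$. Indeed, a permutation of the users in $[m+1:6]$ can be applied at the same time to their pools and to their coordinates of $\vv$. The induced file permutation preserves $\Uc_m$ and $\Cc_m$, and the joint action preserves $\Xc_m$.

Finally, put $G(s,m)=\tau\phi_s(m/\tau)$. For any set $\Sc$ of $s$ users, the Lipschitz property gives
\begin{align}
\frac1TH(Z_{\Sc}|\Cc_m)=\frac{\Nsf}{T}\phi_s\Big(\frac{mT}{\Nsf}\Big)=G(s,m)+\eps.
\label{eq:G}
\end{align}
Since $Z_{\Sc}$ and $\Xc_m$ are determined by $(\Uc_m,\Cc_m)$, for $\Sc\subseteq[m+1:6]$ we obtain
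\begin{align}
\frac1TH(\Xc_m|Z_{\Sc},\Cc_m)=m-G(s,m)-P_m(s)+\eps.
\label{eq:XP}
\end{align}

We want a recursion in $m$. Once the files requested by user $m$ are revealed, this user requests only known files, just like users $m+1,\dots,6$. It is still not interchangeable with them, because its requests are all different. They cannot all be given different requests too, since that would use up a constant fraction of the library and weaken the bounds. The following lemma, proved in Appendix~\ref{app:replace}, resolves this.

\begin{lem}[Replacement]
\label{lem:replace}
For $m\in[2:\tau]$ and $\Sc\subseteq[m:6]$,
\begin{align}
H(\Xc_m|Z_{\Sc},\Cc_{m-1})\ge H(\Xc_{m-1}|Z_{\Sc},\Cc_{m-1})-\frac{18T}{\sqrt q}.
\end{align}
\end{lem}

\begin{lem}[Recursion]
\label{lem:rules}
For $m\in[\tau]$, the function $P_m$ is convex on $[0:6-m]$. For $s\in[0:6-m]$,
\begin{align}
P_m(s)&\le G(s+1,m)-G(s,m)\nonumber\\
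&\quad+P_{m-1}(s+1)+\eps,\label{eq:A}\\
P_m(s)&\le1-G(s,m)+G(s,m-1)\nonumber\\
&\quad+P_{m-1}(s)+\eps.\label{eq:D}
\end{align}
For $s\in[6-\tau]$,
\begin{align}
\Rsf\ge\sum_{j=1}^s(1-h_j)+\tau-G(s,\tau)-P_\tau(s)-\eps.
\label{eq:start}
\end{align}
\end{lem}

\begin{IEEEproof}
Take $\Sc\subseteq[m+1:6]$ with $|\Sc|=s$.

\emph{Convexity.} We have
\begin{align*}
TP_m(s)=H(\Uc_m|\Xc_m,\Cc_m)-H(Z_{\Sc}|\Xc_m,\Cc_m).
\end{align*}
The last entropy is submodular in $\Sc$ and depends only on $s$. It is therefore concave in $s$.

\emph{Proof of~\eqref{eq:A}.} Let $\Sc'=\Sc\cup\{m\}$. User $m$ decodes every file of $\Uc_m\setminus\Uc_{m-1}$ from $\Xc_m$. Hence
\begin{align*}
TP_m(s)&\le H(Z_m|Z_{\Sc},\Cc_m)+H(\Uc_m|\Xc_m,Z_{\Sc'},\Cc_m)\\
&=H(Z_m|Z_{\Sc},\Cc_m)+H(\Uc_{m-1}|\Xc_m,Z_{\Sc'},\Cc_{m-1}).
\end{align*}
By~\eqref{eq:G}, the first term is $T(G(s+1,m)-G(s,m)+\eps)$. The second term vanishes if $m=1$. If $m\ge2$, it equals
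\begin{align*}
H(\Uc_{m-1}|Z_{\Sc'},\Cc_{m-1})-H(\Xc_m|Z_{\Sc'},\Cc_{m-1}).
\end{align*}
By Lemma~\ref{lem:replace}, this is at most $T(P_{m-1}(s+1)+\eps)$.

\emph{Proof of~\eqref{eq:D}.} For $m=1$, the claim follows because the left side of~\eqref{eq:XP} is nonnegative. For $m\ge2$, revealing more files and applying Lemma~\ref{lem:replace} gives
\begin{align*}
H(\Xc_m|Z_{\Sc},\Cc_m)&\ge H(\Xc_m|Z_{\Sc},\Cc_{m-1})\\
&\ge H(\Xc_{m-1}|Z_{\Sc},\Cc_{m-1})-T\eps.
\end{align*}
Now apply~\eqref{eq:XP} to both ends.

\emph{Proof of~\eqref{eq:start}.} Take $m=\tau$. In every block, the files requested by the users in $\Sc$ belong to $\Cc_\tau$. Subadditivity gives $H(\Xc_\tau|Z_{\Sc},\Cc_\tau)\le Tu_s$. Combine this with~\eqref{eq:XP} and Lemma~\ref{lem:acyclic}.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:converse}}

\emph{First step: one bound for each $\tau$.}
Table~\ref{tab:weights} gives nonnegative weights $w_m(s)$, $\alpha_m(s)$, $\delta_m(s)$, and $c_m(s)$ for each $\tau$. An entry $x_s$ means that the weight at $s$ is $x$. Unlisted weights are zero.

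\begin{table*}[t]
\caption{Weights for the recursion. The last column lists $c_m(1),\dots,c_m(5-m)$.}
\label{tab:weights}
\centering
\begin{tabular}{ccllll}
\toprule
$\tau$ & $m$ & Incoming $w_m$ & Rule~\eqref{eq:A}: $\alpha_m$ & Rule~\eqref{eq:D}: $\delta_m$ & Convexity: $c_m$\\
\midrule
4 & 4 & $150_1$ & $75_0$ & $75_2$ & $75$\\
  & 3 & $75_1,\ 75_2$ & $72_0,\ 9_2,\ 15_3$ & $54_3$ & $72,\ 69$\\
  & 2 & $72_1,\ 63_3,\ 15_4$ & $60_0,\ 39_3,\ 17_4$ & $34_4$ & $60,\ 48,\ 36$\\
  & 1 & $60_1,\ 73_4,\ 17_5$ & $21_0,\ 24_1,\ 24_2,\ 40_4$ & $41_5$ & $21,\ 6,\ 15,\ 24$\\
\midrule
3 & 3 & $12_2$ & $4_0$ & $8_3$ & $4,\ 8$\\
  & 2 & $4_1,\ 8_3$ & $5_0$ & $7_4$ & $5,\ 6,\ 7$\\
  & 1 & $5_1,\ 7_4$ & $5_0,\ 2_4$ & $5_5$ & $5,\ 5,\ 5,\ 5$\\
\midrule
2 & 2 & $40_3$ & $10_0$ & $30_4$ & $10,\ 20,\ 30$\\
  & 1 & $10_1,\ 30_4$ & $14_0$ & $26_5$ & $14,\ 18,\ 22,\ 26$\\
\midrule
1 & 1 & $10_4$ & $2_0$ & $8_5$ & $2,\ 4,\ 6,\ 8$\\
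\bottomrule
\end{tabular}
\end{table*}

The weights have two properties. First, comparing coefficients in each row shows that
\begin{align}
&\sum_s\big(\alpha_m(s)+\delta_m(s)-w_m(s)\big)P_m(s)\nonumber\\
&=\sum_{s=1}^{5-m}c_m(s)\big(P_m(s-1)-2P_m(s)+P_m(s+1)\big).
\label{eq:spread}
\end{align}
The right side is nonnegative by convexity. Second, consecutive rows with the same $\tau$ satisfy
\begin{align}
w_{m-1}(s)=\alpha_m(s-1)+\delta_m(s).
\label{eq:flow}
\end{align}

The first row for each $\tau$ has a single incoming weight $w$, placed at $s_0=5-\tau$. Multiply~\eqref{eq:start} at $s=s_0$ by $w$. Then, for $m=\tau,\dots,1$, bound $\sum_sw_m(s)P_m(s)$ by~\eqref{eq:spread}, and apply~\eqref{eq:A} and~\eqref{eq:D} with the weights $\alpha_m$ and $\delta_m$. By~\eqref{eq:flow}, the terms that remain form the incoming sum of the next row. Since $P_0=0$, we obtain
\begin{align}
w\Rsf&\ge w\sum_{j=1}^{s_0}(1-h_j)+w\big(\tau-G(s_0,\tau)\big)\nonumber\\
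&\quad+\sum_{m,s}\alpha_m(s)\big(G(s,m)-G(s+1,m)\big)\nonumber\\
&\quad+\sum_{m,s}\delta_m(s)\big(G(s,m)-G(s,m-1)-1\big)-\eps.
\end{align}

We now substitute $G(s,m)=\tau\phi_s(m/\tau)$. For $\tau=4$,
\begin{align}
150\Rsf&\ge546-150h_1+12\phi_1(\tfrac14)-240\phi_1(\tfrac12)\nonumber\\
&\quad-288\phi_1(\tfrac34)-900\phi_1(1)-264\phi_2(\tfrac34)+300\phi_2(1)\nonumber\\
&\quad-96\phi_3(\tfrac14)-60\phi_3(\tfrac12)+240\phi_3(\tfrac34)\nonumber\\
&\quad+24\phi_4(\tfrac14)+48\phi_4(\tfrac12)-60\phi_4(\tfrac34)\nonumber\\
&\quad+4\phi_5(\tfrac14)-68\phi_5(\tfrac12)-\eps.
\label{eq:I4}
\end{align}
For $\tau=3$,
\begin{align}
12\Rsf&\ge40-12(h_1+h_2)-15\phi_1(\tfrac13)-15\phi_1(\tfrac23)\nonumber\\
&\quad-12\phi_1(1)-36\phi_2(1)-24\phi_3(\tfrac23)+24\phi_3(1)\nonumber\\
&\quad-15\phi_4(\tfrac13)+21\phi_4(\tfrac23)+9\phi_5(\tfrac13)-\eps.
\label{eq:I3}
\end{align}
For $\tau=2$,
\begin{align}
40\Rsf&\ge144-40(h_1+h_2+h_3)-28\phi_1(\tfrac12)-20\phi_1(1)\nonumber\\
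&\quad-80\phi_3(1)-60\phi_4(\tfrac12)+60\phi_4(1)+52\phi_5(\tfrac12)-\eps.
\label{eq:I2}
\end{align}
For $\tau=1$, we recover the bound of Section~\ref{sub:example}:
\begin{align}
10\Rsf&\ge42-10(h_1+h_2+h_3+h_4)\nonumber\\
&\quad-2\phi_1(1)-10\phi_4(1)+8\phi_5(1)-\eps.
\label{eq:I1}
\end{align}
Finally, Lemma~\ref{lem:acyclic} with $s=5$ and $u_5\ge0$ gives
\begin{align}
4\Rsf\ge20-4(h_1+h_2+h_3+h_4+h_5)-\eps.
\label{eq:I0}
\end{align}
The profiles $\phi_s$ do not depend on $\tau$, so these five bounds involve the same functions.

\emph{Second step: eliminating the profiles.}
Adding~\eqref{eq:I4}--\eqref{eq:I0} yields
\begin{align}
216\Rsf\ge792-1512\,\phi_1(1)+\sum_{s=1}^5\Lambda_s(\phi_s)-\eps,
\label{eq:sum}
\end{align}
where the linear functionals $\Lambda_s$ are given in the left half of Table~\ref{tab:final}. There $h$ denotes $4(\phi(1)-\phi(3/4))$. The coefficient $578=1512-934$ in $\Lambda_1$ accounts for the term displayed separately in~\eqref{eq:sum}.

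\begin{table*}[t]
\caption{The functionals $\Lambda_s$ in~\eqref{eq:sum} and their values on the test functions.}
\label{tab:final}
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|rrrrrrr|c|ccccc}
\toprule
 & \multicolumn{7}{c|}{Coefficient of} & Value on & \multicolumn{5}{c}{Value on $\min(x,\rho)$ for $\rho=$}\\
$s$ & $\phi(\frac14)$ & $\phi(\frac13)$ & $\phi(\frac12)$ & $\phi(\frac23)$ & $\phi(\frac34)$ & $\phi(1)$ & $h$ & $x$ & $1/4$ & $1/3$ & $1/2$ & $2/3$ & $3/4$\\
\midrule
1 & $12$ & $-15$ & $-268$ & $-15$ & $-288$ & $578$ & $-216$ & $0$ & $1$ & $1/3$ & $3/2$ & $142/3$ & $143/2$\\
2 & $0$ & $0$ & $0$ & $0$ & $-264$ & $264$ & $-66$ & $0$ & $0$ & $0$ & $0$ & $0$ & $0$\\
3 & $-96$ & $0$ & $-60$ & $-24$ & $240$ & $-56$ & $-54$ & $0$ & $1$ & $28/3$ & $26$ & $158/3$ & $68$\\
4 & $24$ & $-15$ & $-12$ & $21$ & $-60$ & $50$ & $-14$ & $0$ & $2$ & $2/3$ & $1/2$ & $7/3$ & $3/2$\\
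5 & $4$ & $9$ & $-16$ & $0$ & $0$ & $8$ & $-4$ & $0$ & $5/4$ & $4/3$ & $0$ & $4/3$ & $2$\\
\bottomrule
\end{tabular}
\end{table*}

Each $\Lambda_s$ depends only on values on the grid $\{0,\frac14,\frac13,\frac12,\frac23,\frac34,1\}$. On this grid, a nondecreasing concave function that vanishes at $0$ is a nonnegative combination of the test functions
\begin{align*}
x\qquad\text{and}\qquad\min(x,\rho),\quad\rho\in\{\tfrac14,\tfrac13,\tfrac12,\tfrac23,\tfrac34\}.
\end{align*}
The coefficient of $x$ is the last slope of its piecewise linear interpolant, and the coefficient of $\min(x,\rho)$ is the drop in slope at $\rho$. We have $h=1$ for the first test function and $h=0$ for the others.

The right half of Table~\ref{tab:final} shows that each $\Lambda_s$ is nonnegative on every test function. Hence $\Lambda_s(\phi_s)\ge0$ for all $s$. Dividing~\eqref{eq:sum} by $216$ and using $\phi_1(1)\le\mu$, we conclude that
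\begin{align*}
\Rsf\ge\frac{11}{3}-7\mu-\eps.
\end{align*}
This proves Theorem~\ref{thm:converse}. \hfill$\blacksquare$

\section{Conclusions}
\label{sec:conclusion}
We determined the memory-load tradeoff of six-user coded caching in the large-library limit, with no restriction on placement or delivery. The MAN scheme is asymptotically optimal at every cache size, for both worst-case and uniform demands. Two questions remain: the size of any coding gain at finite $\Nsf$, and the tradeoff for seven or more users. For seven users, the only segment not covered by~\cite{YMA} is again the one between $t=1$ and $t=2$.

\appendices

\section{Proof of Lemma~\ref{lem:replace}}
\label{app:replace}

We pass from one family to the other a small piece at a time. This is in the spirit of the interpolation method for sparse random graphs~\cite{BGT}, although no result about that method is needed. Throughout this appendix, all entropies are conditioned on $(Z_{\Sc},\Cc_{m-1})$.

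For $j\in[q]$, call $\Vc_j=\{\vv:v_m=j\}$ a \emph{slice}, and put
\begin{align*}
Y_j&=(X_{\dv^m(\vv)}:\vv\in\Vc_j),\\
Y'_j&=(X_{\dv^{m-1}(\vv)}:\vv\in\Vc_j).
\end{align*}
Thus $\Xc_m=Y_{[q]}$ and $\Xc_{m-1}=Y'_{[q]}$. Each $Y_j$ and each $Y'_j$ has entropy at most $\Delta=6T/q$.

For disjoint $\Ic,\Jc\subseteq[q]$ with $|\Ic|=x$ and $|\Jc|=y$, define
\begin{align*}
\Phi(x,y)=H(Y'_{\Ic},Y_{\Jc}).
\end{align*}
This is well defined, because any permutation of the slices is induced by a file permutation that preserves $\Cc_{m-1}$. The function $\Phi$ is nondecreasing in each argument, with increments at most $\Delta$. We must show that $\Phi(q,0)\le\Phi(0,q)+18T/\sqrt q$.

\subsection{A comparison of increments}
For $y\ge1$, write $e(x,y)=\Phi(x,y)-\Phi(x,y-1)\in[0,\Delta]$. We claim that
\begin{align}
\Phi(x+1,y)-\Phi(x,y)\le e(x,y)
\label{eq:key}
\end{align}
whenever $y\ge1$ and $x+y+1\le q$.

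Choose disjoint sets $\Ic,\Jc$ of sizes $x$ and $y-1$, and two further indices $i$ and $j$. Put $V=(Y'_{\Ic},Y_{\Jc})$. For $\vv\in\Vc_i$, let $\bar\vv\in\Vc_j$ be obtained by changing $v_m$ from $i$ to $j$. Let $Y_j^{-\bar\vv}$ be $Y_j$ with the transmission of block $\bar\vv$ removed.

Consider the file permutation that swaps
\begin{align*}
a_{k,\vv}\leftrightarrow a_{k,\bar\vv}\quad(k<m),\qquad b_{m,i}\leftrightarrow a_{m,\bar\vv}.
\end{align*}
It has three properties.
\begin{itemize}
\item It maps $\dv^{m-1}(\vv)$ to $\dv^m(\bar\vv)$, because the users $k>m$ have the same requests in the two blocks.
\item It fixes every demand vector occurring in $V$ or in $Y_j^{-\bar\vv}$, because none of them contains a swapped file.
\item It preserves $\Cc_{m-1}$. The swaps with $k<m$ involve two files of $\Uc_{m-1}$, and the last swap involves two files of $\Cc_{m-1}$.
\end{itemize}
Therefore
\begin{subequations}
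\begin{align}
H(Y'_i|V,Y_j)&\le\sum_{\vv\in\Vc_i}H\big(X_{\dv^{m-1}(\vv)}\big|V,Y_j^{-\bar\vv}\big)\label{eq:r1}\\
&=\sum_{\vv\in\Vc_i}H\big(X_{\dv^m(\bar\vv)}\big|V,Y_j^{-\bar\vv}\big)\label{eq:r2}\\
&\le H(Y_j|V).\label{eq:r3}
\end{align}
\end{subequations}
Here~\eqref{eq:r1} uses subadditivity and drops one conditioning variable, and~\eqref{eq:r2} uses the swap. For~\eqref{eq:r3}, expand $H(Y_j|V)$ by the chain rule and note that conditioning reduces entropy. The two ends of this chain are the two sides of~\eqref{eq:key}.

\subsection{Summation}
For $n\in[q]$, let $E_n=\sum_{x=0}^{n-1}e(x,n-x)$, so that $0\le E_n\le q\Delta$. By~\eqref{eq:key},
\begin{align*}
\Phi(x+1,y)-\Phi(x,y+1)\le e(x,y)-e(x,y+1).
\end{align*}
Fix $n\in[2:q]$ and sum this over $x\in[0:n-2]$, with $y=n-1-x$. The left side telescopes, and we get
\begin{align*}
\Phi(n-1,1)-\Phi(0,n)\le E_{n-1}-E_n+e(n-1,1).
\end{align*}
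Equivalently,
\begin{align}
\Phi(n-1,0)-\Phi(0,n)\le E_{n-1}-E_n.
\label{eq:diag}
\end{align}

Let $p=\lceil\sqrt q\,\rceil\le q-1$, and sum~\eqref{eq:diag} over $n\in[q-p+1:q]$. By the monotonicity of $\Phi$,
\begin{align*}
p\big(\Phi(q-p,0)-\Phi(0,q)\big)\le E_{q-p}-E_q\le q\Delta.
\end{align*}
Since $\Phi(q,0)\le\Phi(q-p,0)+p\Delta$, it follows that
\begin{align*}
\Phi(q,0)-\Phi(0,q)\le\Big(p+\frac qp\Big)\Delta\le3\sqrt q\,\Delta=\frac{18T}{\sqrt q}.
\end{align*}
This proves the lemma. \hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:opt}}
\label{app:opt}

By~\eqref{eq:compare} and the MAN scheme, it suffices to prove $\Rsf\ge\ell_r(\mu)-\eps$ for every $r\in[6]$, in the setting of Section~\ref{sec:converse}. The case $r=2$ is Theorem~\ref{thm:converse}. The other cases are due to~\cite{YMA}. We include them in our notation, using only distinct demands, so that the average load is covered as well.

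\subsection{The cases $r=1$ and $r=6$}
By~\eqref{eq:h}, $h_j\le j\mu$. Lemma~\ref{lem:acyclic} with $s=6$ gives $\Rsf\ge6-21\mu-\eps$. With $s=1$ it gives $\Rsf\ge1-\mu-\eps$.

\subsection{The cases $r\in\{3,4,5\}$}
Let $\tau=6-r$ and $T=\lfloor(\Nsf-6)/\tau\rfloor$. Choose distinct file indices $a_{j,v}$ for $j\in[\tau]$ and $v\in[T]$, and six more indices $b_1,\dots,b_6$. Let $\Ac_j$ consist of the $T$ files with indices $a_{j,v}$. Write $\Ac_{>j}=(\Ac_{j+1},\dots,\Ac_\tau)$, which is empty for $j\ge\tau$. Let $\Cc$ consist of all files outside $\Ac_1,\dots,\Ac_\tau$.

In round $i\in[r]$ of block $v$, user $k$ requests $a_{k-i+1,v}$ if $k-i+1\in[\tau]$, and $b_k$ otherwise. Let $Y_i$ collect the $T$ transmissions of round $i$. If $j=k-i+1\in[\tau]$, then user $k$ decodes $\Ac_j$ from $Y_i$. Hence
\begin{align}
H(Z_k|Y_{[i-1]},\Ac_{>j},\Cc)&\ge H(\Ac_j|Y_{[i]},\Ac_{>j},\Cc)\nonumber\\
&\quad+H(Z_k|Y_{[i]},\Ac_{>j-1},\Cc).
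\label{eq:slide}
\end{align}

For each user, iterate~\eqref{eq:slide} over all rounds to which it applies. For $k\le\tau$, the iteration starts from $H(Z_k|\Ac_{>k},\Cc)$. For $k>\tau$, it starts from
\begin{align*}
H(Z_k|Y_{[k-\tau]},\Cc)=H(Z_k|\Cc)-I(Z_k;Y_{[k-\tau]}|\Cc).
\end{align*}
Each pair $(i,j)\in[r]\times[\tau]$ occurs exactly once. Summing over the users and using the chain rule gives
\begin{align*}
\sum_{k=1}^6H(Z_k|\Ac_{>k},\Cc)&\ge\sum_{i=1}^r\big(\tau T-H(Y_{[i]}|Z_{\tau+i},\Cc)\big)\\
&\ge r\tau T-\tbinom{r+1}{2}Tu_1.
\end{align*}
The last step holds because user $\tau+i$ requests a file of $\Cc$ in each of the rounds $1,\dots,i$. Dividing by $T$,
\begin{align*}
\tbinom{r+1}{2}u_1\ge r\tau-\tau\sum_{j=1}^{\tau}\phi_1(j/\tau)-r\tau\,\phi_1(1)-\eps.
\end{align*}

Concavity gives $\phi_1(j/\tau)\le\phi_1(1)-(1-j/\tau)h_1$. We also have $\binom{r+1}{2}-\binom{\tau}{2}=21-6\tau$. Using these facts and Lemma~\ref{lem:acyclic} with $s=1$, we obtain
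\begin{align}
\tbinom{r+1}{2}\Rsf&\ge\tbinom{r+1}{2}+r\tau-21\phi_1(1)\nonumber\\
&\quad+(21-6\tau)\big(\phi_1(1)-h_1\big)-\eps.
\label{eq:YMAbound}
\end{align}
For $\tau\le3$, the product in the second line is nonnegative by~\eqref{eq:h}. Since $\phi_1(1)\le\mu$, this gives $\Rsf\ge\ell_r(\mu)-\eps$ and completes the proof. \hfill$\blacksquare$

For $r=2$ the same derivation applies, but $21-6\tau=-3$. The resulting loss of $\phi_1(1)-h_1$ in the load is the term that Theorem~\ref{thm:converse} removes.

\end{document}
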